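\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Non-negative graph curvature, harmonic maps, lattices, and virtually abelian fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a finite graph with non-negative Bakry-\'Emery curvature has virtually abelian fundamental group, in analogy with the theorem of Cheeger and Gromoll for closed manifolds. The rank, and hence the dimension of the first path homology, is at most half the minimum degree. This extends the theorems of Kempton, M\"unch, and Yau for positive curvature. Some negative curvature is allowed: if $K$ is the curvature function, we only need $-\frac12\Delta+K\ge0$ as an operator. The result is optimal in three respects. Every finitely generated virtually abelian group occurs, the homology bound is attained by discrete tori, and for weighted graphs any constant larger than $\frac12$ admits free groups of arbitrarily large rank. The proof maps the universal cover harmonically onto a lattice and splits the Laplacian into commuting operators, one for each lattice direction. The joint spectrum of these operators shows that the fibers of the map are finite.
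\end{abstract}

\section{Introduction}

Lower bounds on Ricci curvature restrict the topology of a manifold, and much recent work asks which of these restrictions survive on graphs. For closed manifolds there are three basic ones. Positive curvature forces the first Betti number to vanish \cite{Bochner} and the fundamental group to be finite \cite{Myers}. Non-negative curvature forces the fundamental group to be virtually abelian, by the splitting theorem of Cheeger and Gromoll \cite{CG}.

On graphs, the role of Ricci curvature can be played by the Bakry-\'Emery curvature \cite{BE,LinYau}. Suitable topological invariants are the path homology $H_1(G,\F)$ and the fundamental group $\pi_1(G)$ of Grigor'yan, Lin, Muranov, and Yau \cite{GLMY1,GLMY2}, for which triangles and squares are contractible. Kempton, M\"unch, and Yau \cite{KMY} obtained the first two restrictions in this setting: if a finite graph has positive curvature, then $\pi_1(G)$ is finite and $H_1(G,\F)=0$ in characteristic zero.

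This paper establishes the third. All our graphs are connected and locally finite, have at least two vertices, and may be weighted. We write $K(x)$ for the curvature at $x$, and $\deg_{\min}$ and $\deg_{\max}$ for the least and greatest number of neighbors of a vertex. A finite graph has \emph{spectrally non-negative curvature} if the operator $-\frac12\Delta+K$ is positive semidefinite. This holds in particular if $K\ge0$, that is, under $CD(0,\infty)$.

\begin{theorem}\label{thm:main}
Let $G$ be a finite graph with spectrally non-negative curvature, and let $\F$ be a field of characteristic $0$. Then $\pi_1(G)$ has a subgroup of finite index isomorphic to $\Z^k$, where
\[
\dim H_1(G,\F)\le k\le \frac{\deg_{\min}}2 .
\]
If $-\frac12\Delta+K$ is positive definite, then $k=0$.
\end{theorem}

No further restriction on the group is possible. We obtain the following counterpart of a theorem of Wilking on manifolds \cite{Wilking}.

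\begin{theorem}\label{thm:char}
For a group $\Pi$, the following are equivalent:
\begin{enumerate}
\item $\Pi\cong\pi_1(G)$ for a finite unweighted graph $G$ with non-negative curvature.
\item $\Pi\cong\pi_1(G)$ for a finite weighted graph $G$ with spectrally non-negative curvature.
\item $\Pi$ is finitely generated and virtually abelian.
\end{enumerate}
\end{theorem}

The constants in Theorem~\ref{thm:main} are also the best possible. A \emph{discrete torus} is the quotient of the grid $\Z^k$, $k\geq1$, by a subgroup of finite index whose non-zero elements have $\ell^1$-norm at least $5$.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item A finite unweighted graph with non-negative curvature has $\dim H_1(G,\R)=\deg_{\min}/2$ if and only if it is a discrete torus.
\item For every $\kappa>\frac12$ there are finite weighted graphs with $\deg_{\min}=2$ for which $-\kappa\Delta+K$ is positive definite and $\pi_1(G)$ is free of arbitrarily large rank.
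\end{enumerate}
\end{theorem}

Several results have appeared since \cite{KMY}. M\"unch and Rose \cite{MR} introduced the spectral condition for graphs and proved that $\pi_1(G)$ is finite when $-\frac12\Delta+K$ is positive definite. The last assertion of Theorem~\ref{thm:main} is thus theirs. Under $CD(0,\infty)$, Hehl and M\"unch \cite{HM} proved $\dim H_1(G,\R)\le\deg_{\min}-1$. For Ollivier curvature they obtained the bound $\deg_{\min}/2$, together with a rigidity theorem for tori in terms of $\deg_{\max}$.

Guo, Huang, and Huang \cite{GHH} proved that unweighted graphs of bounded degree satisfying $CD(0,\infty)$ have polynomial growth; the edge-regular case is due to Blachar, Pajot, and Salez \cite{BPS}. Ding, Liu, and Zhou \cite{DLZ} extended this to weighted graphs and found the sharp exponent $\lfloor\deg_{\max}/2\rfloor$. On the way they bounded by the same number the dimension of a space of harmonic functions with constant gradient norm, which is the closest precedent for our bound on $k$. Applied to the universal cover and combined with Gromov's theorem \cite{Gromov}, their result shows under $CD(0,\infty)$ that $\pi_1(G)$ is virtually nilpotent, with growth degree at most $\deg_{\max}/2$. This does not exclude, for instance, the Heisenberg group. The main new point here is the passage from nilpotent to abelian. For Ollivier curvature on Cayley graphs, that step was made by Brena and Bru\`e \cite{BB} using optimal transport.

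Our proof uses neither growth estimates nor Gromov's theorem. It gives a substitute for the splitting theorem: the universal cover maps onto a lattice with finite fibers, and the same set of lattice steps is available at every vertex. The argument applies to any graph with a free action having finitely many orbits, so it also shows that a group with a non-negatively curved Cayley graph is virtually abelian. We do not treat infinite graphs without such an action.

Some of the tools are borrowed. Harmonic maps into Hilbert spaces, obtained as rescaled limits, go back to Mok \cite{Mok} and to Korevaar and Schoen \cite{KS}. Twisting a Laplacian by harmonic coordinates is familiar from the work of Kotani and Sunada \cite{KoSu}. The use of a ground state follows \cite{MR}, and the commutator argument in Section~\ref{sec:commute} rests on the self-adjoint case of the Kleinecke-Shirokov theorem \cite{Kleinecke}.

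\subsection{Organization and main results}

Section~\ref{sec:prelim} collects definitions and standard facts on curvature, coverings, periodic graphs, and joint spectra.

In Section~\ref{sec:harmonic}, we apply a Bochner argument to periodic harmonic maps into Hilbert spaces, and show that they all factor through a single map $H$ into $\R^k$.

In Section~\ref{sec:commute}, we sort the edges by the increment of $H$ and prove that the resulting operators commute. It follows that the image of $H$ is a lattice and that $2k\le\deg_{\min}$.

Section~\ref{sec:fibers} shows that the fibers of $H$ are finite. This is the step that excludes non-abelian nilpotent groups.

Section~\ref{sec:groups} deduces Theorems~\ref{thm:main} and~\ref{thm:char}. Finally, Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp} and gives an example with negative curvature and infinite fundamental group to which Theorem~\ref{thm:main} applies.

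\section{Preliminaries}\label{sec:prelim}

\subsection{Curvature of weighted graphs}

A weighted graph $(V,w,m)$ has a vertex measure $m>0$ and a symmetric edge weight $w\ge0$ vanishing on the diagonal. We write $x\sim y$ if $w(x,y)>0$. The graph is \emph{unweighted} if $m=1$ and $w\in\{0,1\}$. Put $q(x,y)=w(x,y)/m(x)$ and $\Deg(x)=\sum_yq(x,y)$, and define
\begin{align*}
\Delta f(x)&=\sum_y q(x,y)(f(y)-f(x)),\\
2\Gamma(f,g)(x)&=\sum_y q(x,y)(f(y)-f(x))(g(y)-g(x)),\\
2\Gamma_2(f,g)&=\Delta\Gamma(f,g)-\Gamma(f,\Delta g)-\Gamma(g,\Delta f).
\end{align*}
As usual, $\Gamma(f)=\Gamma(f,f)$ and $\Gamma_2(f)=\Gamma_2(f,f)$. Expanding the definition gives
\begin{equation}\label{eq:gamma2}
\begin{split}
\Gamma_2(f)(x)={}&\frac14\sum_{y,z}q(x,y)q(y,z)\big(f(z)-2f(y)+f(x)\big)^2+\frac12(\Delta f(x))^2\\
&-\frac14\sum_yq(x,y)\big(\Deg(x)+\Deg(y)\big)(f(y)-f(x))^2 .
\end{split}
\end{equation}

\begin{definition}[Bakry-\'Emery curvature]
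The curvature $K(x)$ is the largest number such that $\Gamma_2(f)(x)\ge K(x)\Gamma(f)(x)$ for all $f:V\to\R$.
\end{definition}

Of the first line of \eqref{eq:gamma2}, keep only the terms with $z=x$. This shows
\begin{equation}\label{eq:lower}
K(x)\ge\min_{y\sim x}\Big(2q(y,x)-\tfrac12\Deg(x)-\tfrac12\Deg(y)\Big).
\end{equation}
Unweighted Cayley graphs of finitely generated abelian groups have $K\ge0$ \cite[Theorem 2.3]{KKRT}.

\subsection{Fundamental group and coverings}

Attach a disc to every triangle and every square of $G$. By \cite[Sections 6 and 7]{KMY}, $\pi_1(G)$ is the fundamental group of the resulting complex, and in characteristic zero $H_1(G,\F)$ is its first homology. In particular,
\begin{equation}\label{eq:betti}
\dim H_1(G,\F)=\dim\Hom(\pi_1(G),\R)
\end{equation}
for finite $G$. The \emph{universal cover} of $G$ is the $1$-skeleton $X$ of the universal cover of this complex, with the lifted weights. The group $\pi_1(G)$ acts freely on the vertices of $X$, with quotient $G$.

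Closed walks of length at most $4$ in $G$ lift to closed walks. Hence two walks of length at most $2$ from a vertex of $X$ have the same endpoint if and only if their projections do. By \eqref{eq:gamma2}, the curvature of $X$ is the lift of the curvature of $G$.

\begin{lemma}\label{lem:quotient}
Let $X$ be an unweighted graph with trivial $\pi_1(X)$. Let $\Pi$ act on $X$ so that every $\gamma\ne1$ moves every vertex a distance at least $5$. Then $X/\Pi$ is a simple graph with universal cover $X$ and fundamental group $\Pi$.
\end{lemma}

\begin{proof}
The quotient has no loops or multiple edges, and $X\to X/\Pi$ is a covering of graphs. Triangles and squares project injectively, and closed walks of length at most $4$ lift to closed walks. The covering therefore extends to the two complexes.
\end{proof}

\subsection{Periodic graphs and periodic maps}

\begin{definition}[Periodic graph]
A \emph{periodic graph} is a graph $X=(V,w,m)$ with a group $\Pi$ that acts freely on $V$, preserves $w$ and $m$, and has finitely many orbits. A \emph{supersolution} is a $\Pi$-invariant function $\varphi:V\to(0,\infty)$ with $(-\frac12\Delta+K)\varphi\ge0$.
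\end{definition}

We fix a set $\Omega$ of orbit representatives and a vertex $o\in\Omega$. Invariant functions on vertices or on arcs take finitely many values. If $F$ is an invariant function on arcs, then
\begin{equation}\label{eq:transport}
\sum_{x\in\Omega}\sum_{y\sim x}F(x,y)=\sum_{x\in\Omega}\sum_{y\sim x}F(y,x),
\end{equation}
since each side runs once through the orbits of arcs.

\begin{definition}[Periodic map]
A map $u$ from $V$ to a real Hilbert space $\K$ is \emph{periodic} if $\|u(\gamma x)-u(\gamma y)\|=\|u(x)-u(y)\|$ for all $\gamma\in\Pi$ and $x,y\in V$. It is \emph{harmonic} if $\Delta u=0$.
\end{definition}

By polarization, inner products of differences of a periodic map are invariant. So there is an orthogonal representation $\rho$ of $\Pi$ on $\K$ with
\[
u(\gamma x)-u(\gamma y)=\rho(\gamma)(u(x)-u(y)),
\]
taken to be trivial on the orthogonal complement of the differences.

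\begin{lemma}[Maximum principle]\label{lem:max}
Let $p$ be a positive function on arcs, and put $L_pf(x)=\sum_{y\sim x}p(x,y)(f(y)-f(x))$.
\begin{enumerate}
\item A real function $f$ with $L_pf\ge0$ that attains its supremum is constant.
\item A Hilbert space valued function $U$ with $L_pU=0$ and with $\|U\|$ invariant is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first statement, the maximum propagates to neighbors. In the second,
\[
L_p\|U\|^2(x)=\sum_{y\sim x}p(x,y)\|U(y)-U(x)\|^2\ge0 .
\]
The invariant function $\|U\|^2$ attains its supremum, so it is constant and the sum vanishes.
\end{proof}

\subsection{Joint spectra}\label{sec:joint}

We use the following form of the spectral theorem \cite[Section 5.5]{Schm}. Let $N_1,\dots,N_r$ be commuting bounded normal operators on a complex Hilbert space. There is a unique projection-valued measure $E$ on $\C^r$ with $N_j=\int z_j\,dE(z)$ for all $j$. Its support $\Sigma$ is compact and is called the \emph{joint spectrum}. A point $z$ lies in $\Sigma$ if and only if there are unit vectors $f_n$ with $(N_j-z_j)f_n\to0$ for all $j$. Every non-empty relatively open subset $Z$ of $\Sigma$ has $E(Z)\ne0$.

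\section{Curvature and harmonic maps}\label{sec:harmonic}

In Sections~\ref{sec:harmonic}--\ref{sec:fibers}, $(X,\Pi)$ is a periodic graph with a supersolution $\varphi$. Put
\[
\sigma=\frac{\Delta\varphi}{2\varphi},\qquad R(f,g)=\Gamma_2(f,g)-\sigma\Gamma(f,g).
\]
Since $\sigma\le K$, the bilinear form $R$ is positive semidefinite at each vertex. Under $CD(0,\infty)$ one can take $\varphi=1$ and $\sigma=0$.

Let $\Delta^\varphi$ be the operator $L_p$ with $p(x,y)=q(x,y)\varphi(y)/\varphi(x)$. For every function $F$ we have $\varphi\,\Delta^\varphi(F/\varphi)=\Delta F-2\sigma F$. Hence, for harmonic functions $h$ and $h'$,
\begin{equation}\label{eq:bochner}
\Delta^\varphi\left(\frac{\Gamma(h,h')}{\varphi}\right)=\frac{2R(h,h')}{\varphi}.
\end{equation}

We begin with amenability. The Liouville property in the next proof is due to Hua \cite{Hua} under $CD(0,\infty)$, and the passage from it to an invariant mean is classical \cite{LS}.

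\begin{lemma}\label{lem:folner}
There are finite non-empty sets $Y_n\subset V$ with $|\partial Y_n|/|Y_n|\to0$, where $\partial Y$ is the set of edges with exactly one endpoint in $Y$.
\end{lemma}

\begin{proof}
Choose $c>\max\Deg$, so that $W=I+\Delta/c$ is a stochastic matrix.

We first show that every bounded harmonic function $f$ is constant. Suppose that $s=\sup\Gamma(f)/\varphi$ is positive. There are $x_0\in\Omega$ and $\gamma_n\in\Pi$ such that $\Gamma(f)/\varphi$ tends to $s$ along $\gamma_nx_0$. A subsequence of $f\circ\gamma_n$ converges pointwise to a bounded harmonic function $g$, and $\Gamma(g)/\varphi$ attains its supremum $s$ at $x_0$. By \eqref{eq:bochner} and Lemma~\ref{lem:max}, $\Gamma(g)=s\varphi$ everywhere. Then $\Delta(g^2)=2s\varphi\ge\delta$ for some $\delta>0$. This gives $W^n(g^2)\ge n\delta/c$ for all $n$, which is impossible for bounded $g$.

Now fix a Banach limit. For bounded $F$, the function $x\mapsto\operatorname{LIM}_nW^nF(x)$ is bounded and harmonic, hence constant. This constant defines a $\Pi$-invariant mean on $V$. Pushing it forward under $\gamma x\mapsto\gamma$, $x\in\Omega$, gives a left-invariant mean on $\Pi$. By F{\o}lner's theorem \cite{Folner}, there are finite non-empty sets $\Phi_n\subset\Pi$ with $|\Phi_n\gamma\setminus\Phi_n|/|\Phi_n|\to0$ for each $\gamma\in\Pi$. Only finitely many translates $\gamma\Omega$ contain a neighbor of $\Omega$, so we may take $Y_n=\Phi_n\Omega$.
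\end{proof}

\begin{lemma}\label{lem:bochner}
Let $u:V\to\K$ be periodic and harmonic, and let $h=\langle u,v\rangle$ with $v\in\K$. Then $R(h,f)=0$ for every function $f$, and $\Gamma(h)/\varphi$ is constant.
\end{lemma}

\begin{proof}
We may assume that $v$ belongs to an orthonormal basis $(e_i)$. Put $u_i=\langle u,e_i\rangle$. The function $F=\sum_i\Gamma(u_i)/\varphi$ is finite and invariant, and \eqref{eq:bochner} gives $\Delta^\varphi F=2\sum_iR(u_i,u_i)/\varphi\ge0$. So $F$ is constant, and $R(u_i,u_i)=0$ for each $i$. The Cauchy-Schwarz inequality for $R$ yields $R(u_i,f)=0$ for all $f$.

Next consider the function with values in the Hilbert tensor product $\K\otimes\K$ given by
\[
U(x)=\frac1{2\varphi(x)}\sum_yq(x,y)\,(u(y)-u(x))\otimes(u(y)-u(x)).
\]
Its norm is invariant. Its coordinates are $\Gamma(u_i,u_j)/\varphi$, so $\Delta^\varphi U=0$ by \eqref{eq:bochner}. By Lemma~\ref{lem:max}, $U$ is constant.
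\end{proof}

Let $\Ha$ be the set of all functions $\langle u-u(o),v\rangle$ with $u$ periodic and harmonic. Direct sums of such maps are again periodic and harmonic, so $\Ha$ is a vector space. By Lemma~\ref{lem:bochner}, the constant $\Gamma(h,h')/\varphi$ defines an inner product on $\Ha$. It can be computed from the values at the neighbors of $o$, so $k:=\dim\Ha$ is finite. Choose an orthonormal basis $h_1,\dots,h_k$ and put
\[
H=(h_1,\dots,h_k):V\to\R^k .
\]
Then $H(o)=0$, the image of $H$ spans $\R^k$, and $H$ has bounded increments along edges. The case $k=0$ is allowed.

\begin{proposition}\label{prop:H}
\begin{enumerate}
\item For each $\gamma\in\Pi$ there is an orthogonal matrix $O_\gamma$ such that $H(\gamma x)=O_\gamma H(x)+H(\gamma o)$ for all $x$. These affine maps form an action of $\Pi$ on $\R^k$.
\item Every periodic harmonic map $u:V\to\K$ has the form $u=u(o)+BH$ with $B:\R^k\to\K$ linear.
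\end{enumerate}
\end{proposition}

\begin{proof}
If $u$ is periodic and harmonic, then so is $u\circ\gamma$. Thus $h\mapsto h\circ\gamma-h(\gamma o)$ maps $\Ha$ to itself, and it preserves the inner product. This gives $O_\gamma$. The affine map is determined by its values on $H(V)$, so we obtain an action.

For the second statement, expand $\langle u-u(o),v\rangle$ in the basis $h_j$. The coefficient of $h_j$ is $\Gamma(\langle u,v\rangle,h_j)(o)/\varphi(o)$, which equals $\langle b_j,v\rangle$ for a vector $b_j$ independent of $v$. Hence $u-u(o)=\sum_jh_jb_j$.
\end{proof}

\section{Harmonic maps and commuting operators}\label{sec:commute}

We identify functions with multiplication operators, and local operators with their matrices. Put $T=\Delta-\sigma$. This is a bounded self-adjoint operator on the complex space $\ell^2(V,m)$.

\begin{lemma}\label{lem:killing}
For $h\in\Ha$, the operator $D=\Gamma(h,\cdot)$ commutes with $T$.
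\end{lemma}

\begin{proof}
Since $h$ is harmonic, $D$ has matrix $D(x,y)=\frac12q(x,y)(h(y)-h(x))$. Hence $D$ is bounded and skew-adjoint. The identity $R(h,f)=0$ says that
\[
[\Delta,D]=2\sigma D .
\]
The left side is self-adjoint, so $\sigma D=(\sigma D)^*=-D\sigma$. Therefore $[\sigma,D]=2\sigma D=[\Delta,D]$.
\end{proof}

For $\xi\in\R^k$, let $T^\xi(x,y)=T(x,y)$ if $H(y)-H(x)=\xi$, and let $T^\xi(x,y)=0$ otherwise.

\begin{theorem}\label{thm:commute}
The matrices $T^\xi$, $\xi\in\R^k$, commute with one another.
\end{theorem}

\begin{proof}
For $\theta\in\R^k$ put $T_\theta=e^{-i\theta\cdot H}\,T\,e^{i\theta\cdot H}$. Fix $\theta$, let $h=\theta\cdot H\in\Ha$, and write $B(t)=T_{t\theta}$ for real $t$. This self-adjoint operator has matrix $T(x,y)e^{it(h(y)-h(x))}$. As $h$ has bounded increments, $B(t)$ is given by a power series in $t$ that converges in norm for all $t$. We have $B'(t)=e^{-ith}(2iD)e^{ith}$, so $[B,B']=0$ for all $t$ by Lemma~\ref{lem:killing}.

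We claim that $B$ commutes with all of its derivatives, at every $t$. Suppose this is known for $B',\dots,B^{(n)}$. Differentiating $[B,B^{(n)}]=0$ gives
\[
C:=[B,B^{(n+1)}]=-[B',B^{(n)}].
\]
The right side commutes with $B$. Consequently
\[
e^{isB}B^{(n+1)}e^{-isB}=B^{(n+1)}+isC\qquad(s\in\R).
\]
The left side has constant norm, so $C=0$. This proves the claim.

Summing the Taylor series at $t=0$ shows that $T$ commutes with $T_\theta$. Conjugating by $e^{i\eta\cdot H}$, we find that all the $T_\theta$ commute. For fixed $x,z\in V$ this reads
\[
\sum_{\xi,\zeta}e^{i\theta\cdot\xi+i\eta\cdot\zeta}\,[T^\xi,T^\zeta](x,z)=0\qquad(\theta,\eta\in\R^k).
\]
The sum has finitely many non-zero terms, and distinct characters are linearly independent. So every coefficient vanishes.
\end{proof}

It is convenient to replace $T$ by a stochastic matrix. Choose $c$ so large that $T+cI$ has positive diagonal. On invariant functions it acts as an irreducible non-negative matrix. By the Perron-Frobenius theorem, $(T+cI)\psi=r\psi$ for some $r>0$ and some invariant $\psi>0$. Put
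\[
P=r^{-1}\psi^{-1}(T+cI)\psi,\qquad \mu=m\psi^2 .
\]
Then $P$ is stochastic, invariant, and reversible with respect to $\mu$. Its entry $P(x,y)$ is positive exactly when $x=y$ or $x\sim y$. If $\varphi=1$, we take $\psi=1$, so that $P=I+\Delta/c$.

Let $A_\xi(x,y)=P(x,y)$ if $H(y)-H(x)=\xi$, and let $A_\xi(x,y)=0$ otherwise. The $A_\xi$ commute by Theorem~\ref{thm:commute}, and $P=\sum_\xi A_\xi$. From now on, norms and adjoints refer to the complex space $\ell^2(V,\mu)$. In particular $A_\xi^*=A_{-\xi}$.

\begin{proposition}\label{prop:steps}
The row sums $a_\xi=\sum_yA_\xi(x,y)$ do not depend on $x$. They satisfy $a_\xi=a_{-\xi}$ and $\|A_\xi\|\le a_\xi$. The set $S=\{\xi:a_\xi>0\}$ is finite, spans $\R^k$, and is permuted by each $O_\gamma$. For every vertex $x$,
\begin{equation}\label{eq:S}
S=\{0\}\cup\{H(y)-H(x):y\sim x\}.
\end{equation}
In particular, $2k\le\deg_{\min}$ and $PH=H$.
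\end{proposition}

\begin{proof}
Regard $U(x)=(A_\xi\one(x))_{\xi\in\R^k}$ as a vector in $\ell^2(\R^k)$ with counting measure. Since $PA_\xi\one=A_\xi P\one=A_\xi\one$, we have $PU=U$. Since $A_{O_\gamma\xi}(\gamma x,\gamma y)=A_\xi(x,y)$, the vector $U(\gamma x)$ is a rearrangement of $U(x)$. So $\|U\|$ is invariant, and $U$ is constant by Lemma~\ref{lem:max}.

This gives the constants $a_\xi$, the identity $a_{O_\gamma\xi}=a_\xi$, and \eqref{eq:S}. It follows from \eqref{eq:S} that $S$ is finite and symmetric, and that it spans $\R^k$. Hence $2k\le|S|-1\le\deg_{\min}$.

The Cauchy-Schwarz inequality and reversibility give $\|A_\xi\|^2\le a_\xi a_{-\xi}$. Let $f_n=\one_{Y_n}/\|\one_{Y_n}\|$, with $Y_n$ as in Lemma~\ref{lem:folner}. The function $(A_\xi-a_\xi)\one_{Y_n}$ is bounded by $1$ and supported on the endpoints of edges in $\partial Y_n$. Therefore
\begin{equation}\label{eq:approx}
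(A_\xi-a_\xi)f_n\to0\qquad\text{for all }\xi .
\end{equation}
Passing to the limit in $\langle A_\xi f_n,f_n\rangle=\langle f_n,A_{-\xi}f_n\rangle$ yields $a_\xi=a_{-\xi}$. Finally, $PH-H=\sum_\xi a_\xi\xi=0$.
\end{proof}

The next lemma carries Proposition~\ref{prop:H} over from $\Delta$ to $P$. When $\varphi=1$ there is nothing to prove.

\begin{lemma}\label{lem:compare}
Every periodic map $u:V\to\K$ with $Pu=u$ has the form $u=u(o)+BH$ with $B$ linear.
\end{lemma}

\begin{proof}
Let $\rho$ be the representation associated with $u$. Let $\mathcal E$ be the space of antisymmetric maps $\alpha$ from arcs to $\K$ with $\alpha(\gamma x,\gamma y)=\rho(\gamma)\alpha(x,y)$. It contains $du(x,y):=u(y)-u(x)$. The weights $w$ and $w'(x,y)=\mu(x)P(x,y)$ are both symmetric, invariant, and positive on edges. For $b\in\{w,w'\}$, the inner products
\[
\langle\alpha,\beta\rangle_b=\sum_{x\in\Omega}\sum_{y\sim x}b(x,y)\langle\alpha(x,y),\beta(x,y)\rangle
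\]
give equivalent complete norms on $\mathcal E$.

Let $\mathcal B$ be the closure of the set of all $df$, where $f:V\to\K$ satisfies $f(\gamma x)=\rho(\gamma)f(x)$. By \eqref{eq:transport},
\[
\langle\alpha,df\rangle_b=-2\sum_{x\in\Omega}\Big\langle\sum_{y\sim x}b(x,y)\alpha(x,y),\,f(x)\Big\rangle .
\]
The values of $f$ on $\Omega$ are arbitrary. So $\alpha$ is $b$-orthogonal to $\mathcal B$ if and only if $\sum_{y\sim x}b(x,y)\alpha(x,y)=0$ for all $x\in\Omega$, and then for all $x\in V$.

Let $\beta$ be the $w$-orthogonal projection of $du$ onto $\mathcal B$. Elements of $\mathcal B$ sum to zero along closed walks, so $du-\beta=dv$ for some $v:V\to\K$. This map is periodic and harmonic. By Proposition~\ref{prop:H}, $v=v(o)+BH$, and hence $Pv=v$. Thus $du$ and $dv$ are both $w'$-orthogonal to $\mathcal B$. Their difference $\beta$ lies in $\mathcal B$, so it is zero.
\end{proof}

\begin{corollary}\label{cor:lattice}
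The image $\Lambda=H(V)$ is a lattice in $\R^k$, generated by $S$.
\end{corollary}

\begin{proof}
By \eqref{eq:S}, $\Lambda$ is the group generated by $S$. It is free abelian of finite rank and spans $\R^k$, so it suffices to show that its rank is at most $k$.

The $O_\gamma$ form a finite group, because they permute $S$. Give $\Lambda\otimes_\Z\R$ an inner product invariant under this group. The map $u(x)=H(x)\otimes1$ is periodic, and $Pu-u=\sum_\xi a_\xi(\xi\otimes1)=0$. By Lemma~\ref{lem:compare}, its image lies in a subspace of dimension at most $k$. But its image spans $\Lambda\otimes_\Z\R$.
\end{proof}

\section{Commuting operators and finite fibers}\label{sec:fibers}

The operators $A_\xi$, $\xi\in S$, commute and are normal. Let $\Sigma\subset\C^S$ be their joint spectrum and $E$ their spectral measure. By \eqref{eq:approx}, the point $a=(a_\xi)$ belongs to $\Sigma$. Every $z\in\Sigma$ satisfies $z_{-\xi}=\overline{z_\xi}$ and $|z_\xi|\le a_\xi$. For $z\in\Sigma$ define
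\[
\lambda(z)=1-\sum_{\xi\in S}z_\xi=\sum_{\xi\in S}(a_\xi-\operatorname{Re}z_\xi),\qquad p(z)=\sum_{\xi\in S}z_\xi\,\xi\in\C^k .
\]
Then $\lambda(z)\ge0$, with equality only for $z=a$.

\begin{lemma}\label{lem:gap}
There is $\varepsilon>0$ such that no $z\in\Sigma$ satisfies both $0<\lambda(z)<\varepsilon$ and $p(z)=0$.
\end{lemma}

\begin{proof}
Suppose that $z^n\in\Sigma$ satisfy $p(z^n)=0$ and $0<\lambda_n:=\lambda(z^n)\to0$. We will construct a map that contradicts Lemma~\ref{lem:compare}.

For $1\le j\le k$ put $Q_j=\sum_\xi\xi_jA_\xi$, where $\xi_j$ is the $j$th coordinate of $\xi$. Since $PH=H$,
\[
Q_jg(x)=\sum_yP(x,y)(h_j(y)-h_j(x))(g(y)-g(x)).
\]
Choose unit vectors $f_n$ with $\|(A_\xi-z^n_\xi)f_n\|\le\lambda_n^2$ for all $\xi\in S$, and put $g_n=f_n/\sqrt{\lambda_n}$. Then
\[
\langle(I-P)g_n,g_n\rangle\to1,\qquad \|(I-P)g_n\|\to0,\qquad \|Q_jg_n\|\to0 .
\]
Define $u_n(x)=(g_n(\gamma x))_{\gamma\in\Pi}$, a vector in $\ell^2(\Pi;\C)$ regarded as a real Hilbert space. Translating $x$ permutes the coordinates, so $u_n$ is periodic. As $V$ is the disjoint union of the sets $\gamma\Omega$, we have
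\begin{align}
\sum_{x\in\Omega}\mu(x)\sum_yP(x,y)\|u_n(y)-u_n(x)\|^2&=2\langle(I-P)g_n,g_n\rangle\to2,\label{eq:l1}\\
\sum_{x\in\Omega}\mu(x)\|(I-P)u_n(x)\|^2&=\|(I-P)g_n\|^2\to0,\label{eq:l2}\\
\sum_{x\in\Omega}\mu(x)\sum_j\|Q_ju_n(x)\|^2&=\sum_j\|Q_jg_n\|^2\to0.\label{eq:l3}
\end{align}
For \eqref{eq:l3} we used that the $\gamma$-coordinates of the $Q_ju_n(x)$ form the vector $O_\gamma^{-1}(Q_jg_n(\gamma x))_j$, and that $O_\gamma$ is orthogonal.

By \eqref{eq:l1} and periodicity, the increments of the $u_n$ along edges are uniformly bounded. After passing to a subsequence, the numbers $\langle u_n(x)-u_n(o),u_n(y)-u_n(o)\rangle$ converge for all $x,y\in V$. The limit is a positive semidefinite kernel. It therefore equals $\langle u(x),u(y)\rangle$ for a map $u$ into a real Hilbert space, with $u(o)=0$. This map is periodic.

The left sides of \eqref{eq:l1}--\eqref{eq:l3} are fixed finite linear combinations of the inner products above, so they pass to the limit. Hence $u$ is not constant, and $Pu=u$ and $Q_ju=0$ on $\Omega$. By periodicity, $Pu=u$ everywhere. Lemma~\ref{lem:compare} gives $u=BH$, and so
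\[
0=Q_ju(o)=B\sum_{\xi\in S}a_\xi\,\xi_j\,\xi\qquad(1\le j\le k).
\]
The matrix $\sum_\xi a_\xi\,\xi\xi^{\mathsf T}$ is invertible because $S$ spans $\R^k$. Thus $B=0$ and $u$ is constant, a contradiction.
\end{proof}

\begin{theorem}\label{thm:fibers}
Every fiber of $H$ is finite.
\end{theorem}

\begin{proof}
Let $\theta\in\R^k$ act on $\C^S$ by $(\theta z)_\xi=e^{i\theta\cdot\xi}z_\xi$. By Corollary~\ref{cor:lattice}, the action factors through a compact torus, so its orbits are compact. We have
\begin{equation}\label{eq:gauge}
e^{-i\theta\cdot H}A_\xi\,e^{i\theta\cdot H}=e^{i\theta\cdot\xi}A_\xi .
\end{equation}
Hence $\Sigma$ is invariant under the action. Let $Z\subset\Sigma$ be the orbit of $a$.

We first show that $Z$ is open in $\Sigma$. Let $z\in\Sigma$ have $\lambda(z)<\varepsilon$, with $\varepsilon$ from Lemma~\ref{lem:gap}, and let $z'$ minimize $\lambda$ on the orbit of $z$. The gradient of $\theta\mapsto\lambda(\theta z')$ at $\theta=0$ is $-ip(z')$, so $p(z')=0$. By Lemma~\ref{lem:gap}, $\lambda(z')=0$, that is, $z'=a$. Thus $z\in Z$. It follows that $Z$ is the union of the images of the relatively open set $\{\lambda<\varepsilon\}$ under all $\theta$, and so it is open.

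Consequently $E(Z)\ne0$, and there is a vertex $x_0$ with $f:=E(Z)\one_{\{x_0\}}\neq0$. By \eqref{eq:gauge}, the invariance of $Z$, and the uniqueness of the spectral measure, $E(Z)$ commutes with each $e^{i\theta\cdot H}$. So $e^{i\theta\cdot H}f=e^{i\theta\cdot H(x_0)}f$ for all $\theta$. This means that $f$ is supported on the fiber $F$ containing $x_0$.

Since $f\in\ell^2(V,\mu)$ and $\mu$ is bounded below, $|f|$ attains its maximum at some $x\in F$. Let $y\in F$, and choose a walk from $x$ to $y$. The successive increments $\xi^1,\dots,\xi^n\in S$ of $H$ along it add up to zero. The matrix
\[
M=\frac{A_{\xi^1}}{a_{\xi^1}}\cdots\frac{A_{\xi^n}}{a_{\xi^n}}
\]
is stochastic, and $M(x,y)>0$. The function $z\mapsto\prod_lz_{\xi^l}/a_{\xi^l}$ equals $1$ on $Z$, so $Mf=f$. Thus $f(x)$ is an average of values of $f$ in which $f(y)$ has positive weight, and this forces $|f(y)|=|f(x)|$. So $|f|$ is a positive constant on $F$. As $f$ is square summable, $F$ is finite.

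Finally, let $\xi\in S\setminus\{0\}$ and $v\in\Lambda$. By \eqref{eq:S}, every vertex over $v+\xi$ has a neighbor over $v$. Finiteness therefore passes from the fiber over $v$ to the fiber over $v+\xi$, and so to all fibers.
\end{proof}

\section{Lattices and fundamental groups}\label{sec:groups}

We now collect the results of the last three sections.

\begin{theorem}\label{thm:structure}
Let $(X,\Pi)$ be a periodic graph with a supersolution. There are a lattice $\Lambda\subset\R^k$, a finite symmetric generating set $S$ of $\Lambda$, and a harmonic surjection $H:V\to\Lambda$ with finite fibers such that:
\begin{enumerate}
\item $S=\{0\}\cup\{H(y)-H(x):y\sim x\}$ for every vertex $x$, and so $2k\le\deg_{\min}$;
\item $H$ is equivariant for an isometric action of $\Pi$ on $\R^k$, whose kernel $N$ is finite and whose image is discrete and cocompact;
\item $\Pi$ has a subgroup of finite index isomorphic to $\Z^k$.
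\end{enumerate}
\end{theorem}

\begin{proof}
Only the statements about $\Pi$ remain to be shown. The kernel $N$ of the action in Proposition~\ref{prop:H} acts freely on the finite set $H^{-1}(0)$, so it is finite. The subgroup $\Pi_0=\{\gamma:O_\gamma=I\}$ has finite index, because the $O_\gamma$ permute the finite spanning set $S$. The group $\Pi_0/N$ acts on $\Lambda$ by translations with finitely many orbits. It is therefore a sublattice of finite index, which proves the second statement.

In particular, $\Pi_0$ is finitely generated and its commutator subgroup lies in $N$. So its conjugacy classes are finite. The center of $\Pi_0$ is the intersection of the centralizers of finitely many generators, and hence has finite index. It is a finitely generated abelian group of rank $k$, so it contains $\Z^k$ with finite index.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\lambda_0\ge0$ be the least eigenvalue of $-\frac12\Delta+K$ on $G$. By the Perron-Frobenius theorem it has a positive eigenfunction. The lift $\varphi$ of this function to the universal cover is a supersolution, with $\sigma=K-\lambda_0$. Theorem~\ref{thm:structure} applied to $\Pi=\pi_1(G)$ gives the subgroup $\Z^k$ and the bound $2k\le\deg_{\min}$.

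A homomorphism $\Pi\to\R$ is determined by its restriction to a subgroup of finite index. So $\dim H_1(G,\F)\le k$ by \eqref{eq:betti}. Finally, each $h\in\Ha$ satisfies $0=R(h,h)\ge\lambda_0\Gamma(h)$. If $\lambda_0>0$, then $\Ha=0$ and $k=0$.
\end{proof}

A group acts freely and transitively on each of its Cayley graphs. Taking $\varphi=1$ in Theorem~\ref{thm:structure}, we obtain the Bakry-\'Emery analogue of the result of \cite{BB}.

\begin{corollary}
If a group has a Cayley graph of finite degree $d$ satisfying $CD(0,\infty)$, then it contains $\Z^k$ with finite index for some $k\le d/2$.
\end{corollary}

We turn to the converse of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:char}]
The implication 1 $\Rightarrow$ 2 is clear, and 2 $\Rightarrow$ 3 is Theorem~\ref{thm:main}. We prove 3 $\Rightarrow$ 1. A single edge realizes the trivial group, so assume that $\Pi$ is non-trivial. Choose a normal subgroup $A\cong\Z^k$ of finite index $n$. We write $A$ additively and denote conjugation by $\gamma\cdot x$.

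First we construct an affine action of $\Pi$ on $A$. Choose coset representatives $t_1,\dots,t_n$, and write $\gamma t_i=c(\gamma,i)\,t_{\gamma(i)}$ with $c(\gamma,i)\in A$. Put $b(\gamma)=\sum_ic(\gamma,i)$. Then $b(\gamma\gamma')=\gamma\cdot b(\gamma')+b(\gamma)$, and $b(v)=nv$ for $v\in A$. So $x\mapsto\gamma\cdot x+b(\gamma)$ is an action in which $v\in A$ translates by $nv$.

Next we construct an invariant graph on $A$. Let $e_1,\dots,e_k$ be a basis, and let $S_0$ be the finite set of conjugates of the $\pm e_i$. Choose $\ell\ge1$ such that each element of $S_0$ is a sum of at most $\ell$ of the vectors $\pm e_i$. Let $S_1$ be the set of non-zero sums of at most $\ell$ elements of $S_0$. The affine action preserves the Cayley graph $Y$ of $(A,S_1)$.

We claim that $\pi_1(Y)$ is trivial. The partial sums of a sum of at most $\ell$ elements of $S_0$ lie in $S_1\cup\{0\}$. Hence every edge of $Y$ is homotopic, across triangles, to a walk with steps in $S_0$. For the same reason, each such step is homotopic to a walk with steps $\pm e_i$. Loops with steps $\pm e_i$ contract across squares, which proves the claim.

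Choose $j\ge2$ so large that every non-zero element of $jA$ moves each vertex of $Y$ a distance at least $5$. The subgroup $jA$ is normal in $\Pi$ and has finite index. Let $J$ be the complete graph on $\Pi/jA$, on which $\Pi$ acts by left multiplication. Let $X$ be the Cartesian product of $Y$ with five copies of $J$, with the diagonal action. This action has finitely many orbits. An element outside $jA$ changes all five $J$-coordinates, so every $\gamma\ne1$ moves each vertex of $X$ a distance at least $5$.

Steps in different factors of $X$ can be interchanged across squares, and loops in each factor are contractible. So $\pi_1(X)$ is trivial. Moreover, $X$ is isomorphic to a Cayley graph of an abelian group, since $J$ is a Cayley graph of a cyclic group. Thus $X$ has non-negative curvature. By Lemma~\ref{lem:quotient}, $G=X/\Pi$ is a finite graph with non-negative curvature and $\pi_1(G)\cong\Pi$.
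\end{proof}

\section{Homology and discrete tori}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}, part 1]
By Lemma~\ref{lem:quotient}, a discrete torus has non-negative curvature, degree $2k$, and fundamental group $\Z^k$. So it attains the bound.

Conversely, suppose that $G$ attains the bound. We work on the universal cover $X$ with $\varphi=\psi=1$ and $P=I+\Delta/c$. Since $\dim H_1(G,\R)\le k\le\deg_{\min}/2$, some vertex $x_0$ has degree $2k$. By \eqref{eq:S}, $S=\{0,\pm\xi^1,\dots,\pm\xi^k\}$ for a basis $\xi^1,\dots,\xi^k$ of $\Lambda$, and $x_0$ has exactly one neighbor in each non-zero direction.

For $\xi\ne0$, the constant $ca_\xi$ counts the neighbors of a vertex in direction $\xi$. So it equals $1$, and $cA_\xi$ is the matrix of a permutation $\tau_\xi$ of $V$ with inverse $\tau_{-\xi}$. These permutations commute, and hence define an action of $\Z^k$. Their matrices also commute with $A_0$, whose diagonal entries are $1-\Deg(x)/c$. Thus they preserve degrees.

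Every vertex in the $\Z^k$-orbit of $x_0$ therefore has degree $2k$, and all its neighbors lie in the same orbit. So this orbit is $V$. It follows that $H$ is a bijection identifying $X$ with the grid $\Z^k$.

It remains to see that $\Pi=\pi_1(G)$ acts by translations. Its translation subgroup $\Pi_0\cong\Z^k$ has finite index. The restriction map $\Hom(\Pi,\R)\to\Hom(\Pi_0,\R)$ is injective, and both spaces have dimension $k$. So every homomorphism $\Pi_0\to\R$ extends to $\Pi$, and is thus invariant under conjugation by $\Pi$. Conjugation by $\gamma$ acts on translations by $O_\gamma$, so $O_\gamma=I$. Finally, closed walks of length at most $4$ in $G$ lift to closed walks. Hence the non-zero elements of $\Pi$ have $\ell^1$-norm at least $5$.
\end{proof}

\subsection{A remark on the spectral condition}

We first show that the constant $\frac12$ cannot be increased.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}, part 2]
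Take a connected simple cubic graph on $2n$ vertices and subdivide each edge once. The resulting graph $G$ has no triangles or squares, so $\pi_1(G)$ is free of rank $n+1$. Give all edges weight $1$, the old vertices measure $1$, and the new vertices measure $1/b$. By \eqref{eq:lower}, $K\ge b-\frac32$ at old vertices and $K\ge\frac12-b$ at new vertices.

Let $\varphi=1$ on old vertices and $\varphi=s:=2\kappa/(2\kappa-1)$ on new vertices. At a new vertex,
\[
(-\kappa\Delta+K)\varphi\ge2\kappa b(s-1)+\big(\tfrac12-b\big)s=\tfrac s2>0 .
\]
At an old vertex,
\[
(-\kappa\Delta+K)\varphi\ge3\kappa(1-s)+b-\tfrac32,
\]
which is positive for large $b$. Taking the inner product with a positive eigenfunction for the least eigenvalue of $-\kappa\Delta+K$ shows that this eigenvalue is positive.
\end{proof}

At the constant $\frac12$ itself, Theorem~\ref{thm:main} covers graphs that are neither non-negatively curved nor spectrally positive. Take a cycle of length at least $3$ and replace each edge by two parallel paths of length $2$. The resulting unweighted necklace of squares has fundamental group $\Z$, so $-\frac12\Delta+K$ is not positive definite.

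At a vertex of degree $4$, \eqref{eq:lower} gives $K\ge-1$. Equality holds, as one sees by inserting in \eqref{eq:gamma2} the function on the universal cover that records position along the necklace. Now let $x$ have degree $2$. Suppose that $f$ takes the value $0$ at $x$, the values $s$ and $t$ at its neighbors, and the value $v$ at the opposite corner of its square. Then \eqref{eq:gamma2} gives
\[
\Gamma_2(f)(x)\ge s^2+t^2+\frac{(v-2s)^2+(v-2t)^2}4+\frac{(s+t)^2}2-\frac32(s^2+t^2)\ge\frac{s^2+t^2}2=\Gamma(f)(x),
\]
so $K(x)\ge1$. The function $\varphi$ equal to $2$ at vertices of degree $4$ and to $1$ elsewhere therefore satisfies $(-\frac12\Delta+K)\varphi\ge0$. As in the last proof, the curvature is spectrally non-negative. Since $\dim H_1(G,\R)=1=\deg_{\min}/2$, this example also shows that part 1 of Theorem~\ref{thm:sharp} needs the pointwise bound $K\ge0$.

\end{document}
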